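\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[a4paper,margin=1.15in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\tr}{\mathrm T}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\begin{document}

\title{A closed formula for generic genus 2 curves with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
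Cowan, Frengley and Martin obtained generic models for genus 2 curves with real multiplication for fourteen discriminants, using a computer search to simplify the Mestre conic. We show that the conic is diagonalized by the first derivatives of the Igusa--Clebsch invariants along the Humbert surface. This gives a short proof, with no machine computation, and one formula which covers all thirty fundamental discriminants $D<100$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a fundamental discriminant $D>1$ and a field $k$ of characteristic $0$. A genus 2 curve has \emph{RM $D$} if the quadratic order $\calO_D$ acts on its Jacobian by Rosati-invariant endomorphisms. Such curves are classified by the Hilbert modular surface $Y_-(D)$, but a $k$-point of $Y_-(D)$ comes from a curve over $k$ only if a certain conic, the Mestre conic, has a $k$-point. For
\begin{equation}\label{eq:list}
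D\in\{5,8,12,13,17,21,24,28,29,33,37,44,53,61\},
\end{equation}
Cowan, Frengley and Martin \cite[Theorem~1.1]{CFM} put this conic in the form $r^2-Ds^2=q_D$ and deduced a generic Weierstrass model. Their changes of variables are found by a separate search for each $D$ and are verified by computer algebra.

In this paper we write down one change of variables which works for every $D$.

\begin{thm}\label{thm:main}
Let $1<D<100$ be a fundamental discriminant, and let $z^2=\lambda_D(g,h)$ be the Elkies--Kumar model of $Y_-(D)$. Define $q_D\in\Z[g,h]$ by \eqref{eq:q} and the sextic $F_D(z,g,h,r,s;x)$ by \eqref{eq:F}. Let $\mathscr L_D\subset\mathbb A^5$ be the conic bundle
\[
z^2=\lambda_D,\qquad r^2-Ds^2=q_D .
\]
There is a dense open set $W\subset Y_-(D)$ such that the following hold over every field $k$ of characteristic $0$.
\begin{enumerate}
\item If $(z,g,h,r,s)\in\mathscr L_D(k)$ lies above $P\in W$, then
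\[
y^2=F_D(z,g,h,r,s;x)
\]
is a genus $2$ curve with moduli $P$, and its RM is defined over $k$. Conversely, if $P\in W(k)$ is the moduli of a curve $C/k$, then $P$ lifts to $\mathscr L_D(k)$, and the curve attached to any lift is $\bar k$-isomorphic to $C$.
\item Two curves of this family above $W$ are $\bar k$-isomorphic if and only if they have the same coordinates $(g,h)$.
\end{enumerate}
\end{thm}

Part (i) says that the family is a generic model in the sense of \cite[Remark~2.1]{CFM}. We therefore obtain both assertions of \cite[Theorem~1.1]{CFM}, with explicit $q_D$ and $F_D$, for the discriminants \eqref{eq:list} and for sixteen more.

One point is not fully recovered. The theorem in \cite{CFM} is stated for particular representatives: short polynomials $q_D$ listed in a table, and sextics stored in a data file. Ours are given by formulas and are not reduced. In Section~\ref{sec:qD} we prove that the tabulated polynomial may be used when $D=5,8,17,33$. We do not reprove this for the other ten entries of the table, and we do not verify the data file.

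\subsection{Parametrizing genus 2 curves with RM $D$}\label{sec:formulas}
Elkies and Kumar \cite{EK} give the Igusa--Clebsch invariants as functions of $g$ and $h$. We renormalize them as
\[
J_1=-\frac{I_2}{8},\qquad J_2=-\frac{I_4}{12},\qquad J_3=\frac{I_2I_4-3I_6}{36},\qquad J_5=-\frac{I_{10}}{4}.
\]
Let $T$ be the symmetric $3\times3$ matrix of Mestre's conic and let $M$ be Mestre's cubic form, both in the coordinates of Section~\ref{sec:mestre}. They are polynomial in the $J_j$ and do not depend on $D$. The entries of $T$ are listed in \eqref{eq:T}. Put $\delta=\det T$.

For a derivation $\partial$ of $\Q(g,h)$, define a column vector
\begin{equation}\label{eq:t}
t(\partial)=\Bigl(5\,\partial J_j-jJ_j\,\frac{\partial J_5}{J_5}\Bigr)_{j=1,2,3}.
\end{equation}
Choose any $\partial\neq0$, for instance $\partial_g=\partial/\partial g$. Write $t=t(\partial)$ and set
\begin{equation}\label{eq:q}
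q_D=\det\begin{pmatrix}T&t\\ t^\tr&0\end{pmatrix}=-\,t^\tr\adj(T)\,t .
\end{equation}
Rescaling $\partial$ multiplies $q_D$ by a square, so we may assume that $q_D\in\Z[g,h]$.

We will prove that the cross product $t(\partial_g)\times t(\partial_h)$ has a multiple $m$, defined over $\Q(Y_-(D))$, with $m^\tr Tm=-D\delta$. Finding it amounts to extracting one square root. Put
\begin{equation}\label{eq:uv}
u=t\times Tm,\qquad v=\adj(T)\,t .
\end{equation}
The sextic is then
\begin{equation}\label{eq:F}
F_D=M\Bigl(\bigl(r(x^2+D)+2Dsx\bigr)u+D\bigl(s(x^2+D)+2rx\bigr)v+q_D(x^2-D)\,m\Bigr).
\end{equation}

\subsection{An outline of the proof of Theorem~\ref{thm:main}}
Mestre's conic is the locus of squares in the space of binary quadratics, and this space is also the cotangent space of the moduli space of curves. The product of the two RM eigenforms is conormal to the Humbert surface. It can therefore be computed by differentiating the invariants, and this gives the vector $m$. The plane orthogonal to $m$ is spanned by the squares of the eigenforms, which are conjugate over $\sqrt D$. Any orthogonal basis containing $m$ then puts the conic in the required form.

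\subsection{Further remarks}
The case $D=5$ is due to Cowan and Martin \cite{CM}. The use of eigenforms to produce a quadratic point on the Mestre conic is Poonen's idea \cite[Proposition~3.1]{CFM}. His argument shows that some $q_D$ exists but does not compute one.

The conormality statement (Lemma~\ref{lem:conormal}) is due to Kumar and Mukamel \cite{KM}, who deduce it from Ahlfors's variational formula and use it to locate eigenforms on a given curve. Kieffer, Page and Robert \cite{KPR} express the derivatives of the Igusa invariants as quadratic covariants, and they also treat the RM case. Lemma~\ref{lem:cov} and \eqref{eq:clebsch} are a form of their result. Lemma~\ref{lem:mestre} is Mestre's construction \cite{Mestre}, which works for any three independent quadratic covariants \cite{LR}.

We prove all three lemmas below. Our contribution is to combine them into a diagonalization of the conic over the function field. No result of \cite{CFM} is used in the proof.

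\section{Background}

\subsection{Real multiplication and Hilbert modular surfaces}\label{sec:hms}
We use the following standard facts \cite[Chapter~IX]{vdG}, \cite[\S3]{EK}. The surface $Y_-(D)/\Q$ is geometrically irreducible. A dense open subset is a coarse moduli space for pairs $(C,\iota)$, where $C$ is a genus 2 curve and $\iota$ is an RM $D$ structure on $\Jac(C)$. Forgetting $\iota$ gives a map of degree $2$ to the Humbert surface $\mathcal H_D\subset\mathcal M_2$.

At the generic point the geometric endomorphism ring is $\calO_D$. An automorphism of the generic curve gives a unit of $\calO_D$ with square $1$. Hence $\Aut(C)=\{\pm1\}$ on a dense open set.

For $D<100$, Elkies and Kumar \cite{EK} give functions $I_2,I_4,I_6,I_{10}\in\Q(g,h)$ which define a birational map $\mathbb A^2\dashrightarrow\mathcal H_D$. They also give a polynomial $\lambda_D$ such that $\Q(Y_-(D))=\Q(g,h)(z)$ with $z^2=\lambda_D$.

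\subsection{The Mestre conic and cubic}\label{sec:mestre}
We write binary forms as polynomials in $x$. Let $f=c\prod_{i=1}^6(x-a_i)$ be a separable sextic, and let $C_f$ be the curve $y^2=f(x)$. The invariant $J_j$ has degree $2j$ in the coefficients of $f$, and $-4J_5$ is the discriminant. By \cite{Igusa}, the $\SL_2$-invariants of even degree form the ring $\Q[J_1,J_2,J_3,J_5]$, and $\mathcal M_2$ is the open set $J_5\ne0$ in $\PP(1,2,3,5)$.

Regard $c,a_1,\dots,a_6$ as indeterminates. For $j=1,2,3$, the function $\phi_j=J_j^5/J_5^j$ does not involve $c$, so we may write
\[
\theta_j:=5\,dJ_j-jJ_j\frac{dJ_5}{J_5}=J_j\,d\log\phi_j=\sum_i\theta_{ij}\,da_i .
\]
Define $Q_j(x)=\sum_i\theta_{ij}\,f(x)/(x-a_i)$. Evaluating at the roots gives
\begin{equation}\label{eq:KS}
\theta_j=\sum_{i=1}^6\frac{Q_j(a_i)}{f'(a_i)}\,da_i .
\end{equation}

\begin{lemma}\label{lem:cov}
Each $Q_j$ is a quadratic covariant of $f$, of degree $2j+1$ in its coefficients. If $\Aut(C_f)=\{\pm1\}$, then $Q_1,Q_2,Q_3$ is a basis of the space of quadratics.
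\end{lemma}

\begin{proof}
Since $\partial\log J_5/\partial a_i=f''(a_i)/f'(a_i)$, Lagrange interpolation gives
\[
Q_j=5\sum_i\frac{\partial J_j}{\partial a_i}\,\frac{f(x)}{x-a_i}-jJ_jf''(x).
\]
By the chain rule and Euler's identity, this is the derivative of $J_j$ at $f$ in the direction of the sextic
\begin{equation}\label{eq:direction}
w\longmapsto 5\,\frac{f'(x)f(w)-f(x)f'(w)}{x-w}-\frac12f''(x)f(w).
\end{equation}
So $Q_j$ is a polynomial of degree $2j+1$ in the coefficients of $f$.

The M\"obius invariance of $\phi_j$ gives $\sum_i a_i^e\theta_{ij}=0$ for $e=0,1,2$. Thus $Q_j/f=O(x^{-4})$ at infinity, and $\deg Q_j\le2$. The quadratic differential $Q_j\,dx^2/f$ on $\PP^1$ has at most simple poles, all among the $a_i$. It is determined by its residues there, which are the cotangent vectors $\theta_{ij}\,da_i$. As $\theta_j$ is $\SL_2$-invariant, $Q_j$ is a covariant.

The space $\mathcal M_2$ is the geometric quotient of the space of six distinct points of $\PP^1$ by $\PGL_2\times S_6$. If $\Aut(C_f)=\{\pm1\}$, the stabilizer is trivial, so the quotient map is smooth at $(a_i)$. The differentials of the regular functions on $\mathcal M_2$ therefore span a space of dimension $3$ there. Such a function $\Phi(J_1,J_2,J_3,J_5)$ has weight $0$, so Euler's identity gives
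\begin{equation}\label{eq:euler}
5\,d\Phi=\sum_{j=1}^3\frac{\partial\Phi}{\partial J_j}\,\theta_j .
\end{equation}
Hence the $\theta_j$ are independent at $f$. By \eqref{eq:KS}, so are the $Q_j$.
\end{proof}

Put $\det(b_0+b_1x+b_2x^2)=b_0b_2-b_1^2/4$. This is a nondegenerate quadratic form whose zeros are the squares. For sextics, put
\[
\Bigl\langle\sum f_ix^i,\sum f^*_ix^i\Bigr\rangle=\sum_i(-1)^i\binom6i^{-1}f_if^*_{6-i}.
\]
This pairing is $\SL_2$-invariant, and $\langle f,(\alpha x-\beta)^6\rangle=\alpha^6f(\beta/\alpha)$. We define $T$ and $M$ by
\begin{equation}\label{eq:TM}
X^\tr TX=\det\Bigl(\sum X_jQ_j\Bigr),\qquad M(X)=\Bigl\langle f,\bigl(\sum X_jQ_j\bigr)^3\Bigr\rangle .
\end{equation}
Their coefficients are invariants of even degree, and hence are polynomials in the $J_j$ over $\Q$. The entry $T_{ij}$ has weight $i+j+1$.

\begin{lemma}\label{lem:mestre}
Let $J=(J_1,J_2,J_3,J_5)\in k^4$ be the invariants of a curve $C/\bar k$ with $\Aut(C)=\{\pm1\}$. Evaluate $T$ and $M$ at $J$. Then the conic $L:X^\tr TX=0$ is smooth, and the following hold.
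\begin{enumerate}
\item Let $f$ be a sextic over $\bar k$ with invariants exactly $J$. Sending $\ell\,dx/y$, with $\ell$ linear, to the coordinates of $\ell^2$ in the basis $(Q_j)$ gives an isomorphism $\pi_f\colon\PP H^0(C_f,\Omega^1)\to L_{\bar k}$. The maps $\pi_f$ are compatible with isomorphisms between the curves $C_f$.
\item If $\xi\in k[x]^3$ is a triple of independent quadratics with $\xi^\tr T\xi=0$, then $y^2=M(\xi)$ is a model of $C$ over $k$.
\item If $C$ has a model over $k$, then $L(k)\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we can find a sextic $f$ with invariants exactly $J$. Lemma~\ref{lem:cov} shows that $L$ is smooth and that $\pi_f$ is an isomorphism. We have $J_5\neq0$. Some other $J_j$ is also nonzero, because $(0:0:0:1)$ is the moduli of $y^2=x^5+1$, which has extra automorphisms. So the weights of the nonzero $J_j$ are coprime.

(i) An isomorphism $C_{\tilde f}\to C_f$ comes from a relation $\tilde f=e\cdot(f\circ\gamma)$ with $\gamma\in\SL_2(\bar k)$. It pulls $\ell\,dx/y$ back to a multiple of $(\ell\circ\gamma)\,dx/y$. If both sextics have invariants $J$, then $e^{2j}J_j=J_j$ for all $j$, so $e^2=1$. Thus $Q_j(\tilde f)=e\cdot Q_j(f)\circ\gamma$, with the same factor for each $j$.

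(ii) The triple $\xi$ is an isomorphism $\PP^1\to L$. Hence $\sum\xi_j(x)Q_j(w)=(\alpha(x)w-\beta(x))^2$ for independent linear forms $\alpha,\beta$ over $\bar k$. It follows that $M(\xi)=\alpha^6f(\beta/\alpha)$.

(iii) A model $y^2=f_0$ over $k$ has invariants $\mu^jJ_j$ for some $\mu\neq0$, and coprimality gives $\mu\in k$. Since $T_{ij}(f_0)=\mu^{i+j+1}T_{ij}$, the form $T$ is similar over $k$ to $T(f_0)$. The latter is the form $\det$ on quadratics over $k$, which is isotropic.
\end{proof}

\section{The Mestre conic associated to a Hilbert modular surface}\label{sec:conic}

Let $K=\Q(Y_-(D))$, and note that $\sqrt D\notin K$. Derivations of $\Q(g,h)$ extend uniquely to $\overline K$. Let $(C,\iota)$ over $\overline K$ represent the generic point, and put $\tau=\iota(\sqrt D)$. Write $C=C_f$, where $f=c\prod_{i=1}^6(x-a_i)$ has invariants exactly $J_j(g,h)$.

\begin{lemma}\label{lem:conormal}
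There are nonzero holomorphic forms $\omega_\pm=\ell_\pm\,dx/y$ with $\tau^*\omega_\pm=\pm\sqrt D\,\omega_\pm$. For every derivation $\partial$ of $\overline K$,
\[
\sum_{i=1}^6\frac{\ell_+(a_i)\,\ell_-(a_i)}{f'(a_i)}\,\partial a_i=0 .
\]
\end{lemma}

\begin{proof}
Let $H=H^1_{\mathrm{dR}}(C)=H^1_{\mathrm{dR}}(\Jac(C))$. This is the space of differentials of the second kind modulo exact ones, and its cup product is $(\omega,\eta)\mapsto\sum\Res(\eta\int\omega)$. The operator $\tau^*$ is self-adjoint and has rational trace. So its eigenspaces $H_\pm$ are orthogonal planes, and each is nondegenerate. The holomorphic forms make up a $\tau^*$-stable isotropic plane, which must therefore meet each $H_\pm$ in a line.

The Gauss--Manin connection $\nabla_\partial$ is functorial \cite{KO}, so it commutes with $\tau^*$. Hence $\nabla_\partial\omega_+$ lies in $H_+$ and is orthogonal to $\omega_-$. The connection is computed by differentiating coefficients with $x$ held fixed \cite{Manin}. Modulo holomorphic forms, this gives
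\[
\nabla_\partial\omega_+\equiv\eta:=\frac12\sum_i\frac{\partial a_i}{x-a_i}\,\omega_+ .
\]
The form $\eta$ has poles only at the points $(a_i,0)$. There $y$ is a local parameter, $x-a_i=y^2/f'(a_i)+O(y^4)$, and $dx/y=2\,dy/f'(x)$. Thus
\[
\eta=\Bigl(\frac{\ell_+(a_i)\,\partial a_i}{y^2}+O(1)\Bigr)dy,\qquad
\int\omega_-=\frac{2\ell_-(a_i)}{f'(a_i)}\,y+O(y^3).
\]
The cup product of $\omega_-$ and $\eta$ is therefore twice the sum in the statement.
\end{proof}

Let $\sigma\in\Gal(\overline K/K)$. The moduli point of $(C,\iota)$ is $K$-rational, so Torelli's theorem gives an isomorphism $\varphi_\sigma\colon C\to C^\sigma$ which respects the RM. The sextic $f^\sigma$ has the same invariants as $f$. By Lemma~\ref{lem:mestre}(i),
\begin{equation}\label{eq:galois}
\sigma\bigl(\pi_f(\omega)\bigr)=\pi_{f^\sigma}(\omega^\sigma)=\pi_f(\varphi_\sigma^*\omega^\sigma).
\end{equation}

\begin{prop}\label{prop:diag}
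The vector $n=t(\partial_g)\times t(\partial_h)$ has a $K$-multiple $m$ with $m^\tr Tm=-D\delta$. Moreover $q_D\neq0$, and with $u,v$ as in \eqref{eq:uv}, the value of the form $T$ at $Xu+DYv+q_DZm$ is
\begin{equation}\label{eq:diag}
D\delta q_D\,(X^2-DY^2-q_DZ^2).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:euler}, a derivation with $t(\partial)=0$ kills $\Q(\mathcal H_D)=\Q(g,h)$ and so is zero. Thus $t\neq0$, the vectors $t(\partial_g)$ and $t(\partial_h)$ are independent, and $n\neq0$.

Write $\ell_+\ell_-=\sum n'_jQ_j$. By \eqref{eq:KS}, the sum in Lemma~\ref{lem:conormal} is the dot product $n'\cdot t(\partial)$. It vanishes for $\partial_g$ and for $\partial_h$, so $n'$ is proportional to $n$.

We have $\det(\ell_+\ell_-)\neq0$, and the orthogonal complement of $\ell_+\ell_-$ for $\det$ is spanned by $\ell_+^2$ and $\ell_-^2$. Hence $n^\tr Tn\neq0$. The $T$-orthogonal complement $n^\perp\subset K^3$ is then a nondegenerate plane, whose isotropic lines over $\overline K$ are $\pi_f(\omega_+)$ and $\pi_f(\omega_-)$.

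The form $\varphi_\sigma^*\omega_\pm^\sigma$ is an eigenform with eigenvalue $\pm\sigma(\sqrt D)$. By \eqref{eq:galois}, $\sigma$ exchanges the two isotropic lines exactly when it moves $\sqrt D$. Therefore $n^\perp$ is anisotropic over $K$ and has determinant $-D$ modulo squares. Comparing determinants gives $n^\tr Tn\in-D\delta\,K^{\times2}$, which proves that $m$ exists.

Since $Tv=\delta t$ and $t\cdot m=0$, the vectors $u,v,m$ are pairwise $T$-orthogonal. Also $v^\tr Tv=-\delta q_D$. As $v$ is a nonzero vector of the anisotropic plane $n^\perp$, we get $q_D\neq0$. Finally, apply the identity
\[
(a\times b)^\tr\adj(S)\,(a\times b)=(a^\tr Sa)(b^\tr Sb)-(a^\tr Sb)^2
\]
with $S=\adj(T)$, $a=t$ and $b=Tm$. Since $\adj(S)=\delta T$, it reads $\delta\,u^\tr Tu=(-q_D)(-D\delta^2)$. So $u^\tr Tu=D\delta q_D$, and \eqref{eq:diag} follows.
\end{proof}

\section{Models for genus 2 curves with RM}

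\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a dense open set $W$, defined over $\Q$, on which:
\begin{itemize}
\item the Elkies--Kumar model agrees with $Y_-(D)$, and the map from the $(g,h)$-plane to $\mathcal M_2$ is injective;
\item the $J_j$, $t$ and $m$ are regular, and $J_5\delta q_D$ does not vanish;
\item the corresponding curves have automorphism group $\{\pm1\}$.
\end{itemize}
At each $P\in W(k)$, formula \eqref{eq:diag} shows that $u,v,m$ is a basis of $k^3$. It identifies the Mestre conic with $X^2-DY^2=q_DZ^2$.

Suppose that $r^2-Ds^2=q_D(P)$. Define quadratics $X,Y,Z\in k[x]$ by the formal identities
\[
X+Y\sqrt D=(r+s\sqrt D)(x+\sqrt D)^2,\qquad Z=x^2-D .
\]
They satisfy $X^2-DY^2=q_DZ^2$, and they are independent because $r^2-Ds^2\neq0$. The argument of $M$ in \eqref{eq:F} is $Xu+DYv+q_DZm$. By Lemma~\ref{lem:mestre}(ii), $y^2=F_D$ is a genus 2 curve $C'/k$ with the invariants of $P$.

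Let $\iota$ be an RM structure such that $(C',\iota)$ represents $P$, and let $\sigma\in\Gal(\bar k/k)$. As $P$ is $k$-rational, some automorphism of $C'$ carries $\iota$ to $\iota^\sigma$. This automorphism is $\pm1$, so $\iota^\sigma=\iota$ and the RM is defined over $k$ (compare \cite[Proposition~2.1]{CM}).

Conversely, let $P\in W(k)$ be the moduli of $C/k$. By Lemma~\ref{lem:mestre}(iii), the smooth conic $X^2-DY^2=q_DZ^2$ has a $k$-point. It then has infinitely many, and so has one with $Z\neq0$. Thus $P$ lifts to $\mathscr L_D(k)$. The curve attached to any lift has the invariants of $C$. This proves (i).

The invariants of $C'$ depend only on $(g,h)$, and they determine $(g,h)$ by the choice of $W$. This proves (ii).
\end{proof}

\begin{rem}
The bound $D<100$ serves only to supply coordinates. For any fundamental discriminant $D>1$, the same proof applies with $g,h$ a transcendence basis of $\Q(\mathcal H_D)$ and with $J_j,q_D\in\Q(\mathcal H_D)$. In (ii), the pair $(g,h)$ is then replaced by the image in $\mathcal H_D$.
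\end{rem}

\section{Relation to known formulas}

The proof above uses only the definition \eqref{eq:TM}. To evaluate $T$ and $M$, one can convert Mestre's tables \cite{Mestre}. These are written in terms of Clebsch's covariants
\[
i=(f,f)_4,\qquad y_1=(f,i)_4,\qquad y_2=(i,y_1)_2,\qquad y_3=(i,y_2)_2 .
\]
By Clebsch's list of generators, every quadratic covariant of degree at most $7$ is a combination of the $y_j$ with invariant coefficients. Expressing the $Q_j$ in this way involves seven constants. By \eqref{eq:direction}, for $f=\sum f_ex^e$ we have
\[
Q_j(0)=\sum_e\bigl(5(e+2)f_0f_{e+2}-5f_1f_{e+1}-f_2f_e\bigr)\frac{\partial J_j}{\partial f_e}.
\]
Comparing constant terms on the sextics $f_0+f_2x^2+f_4x^4+f_6x^6$ determines the constants:
\begin{equation}\label{eq:clebsch}
\begin{aligned}
Q_1&=1125\,y_1,\\
Q_2&=-300J_1\,y_1+16875\,y_2,\\
Q_3&=(120J_1^2+450J_2)\,y_1+6750J_1\,y_2-759375\,y_3 .
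\end{aligned}
\end{equation}
Up to a constant factor, $M$ is therefore Mestre's cubic after this triangular change of basis. Substituting his values of $(y_i,y_j)_2$ into $T_{ij}=\frac12(Q_i,Q_j)_2$ gives
\begin{equation}\label{eq:T}
\begin{aligned}
T_{11}&=12J_1^3+95J_1J_2-75J_3,\\
T_{12}&=4J_1^2J_2+20J_2^2-5J_1J_3,\\
T_{13}&=6J_1^2J_3+10J_1J_2^2+30J_2J_3-375J_5,\\
T_{22}&=\tfrac43J_1J_2^2-20J_2J_3+125J_5,\\
T_{23}&=2J_1J_2J_3+20J_2^3-15J_3^2+150J_1J_5,\\
T_{33}&=3J_1J_3^2+60J_2^2J_3-525J_2J_5 .
\end{aligned}
\end{equation}
This is the ``RM-simplified Mestre conic'' of \cite[\S4.2]{CFM}, with $(A_1,B_1,A,B,B_2)=(1,J_1/3,J_2,J_3/3,J_5)$. The basis found there by cancelling terms is thus the one given by the differentials $\theta_j$.

\section{On the polynomials $q_D$}\label{sec:qD}

Let $\nu\in K(\sqrt D)^\times$. Substituting $(r+s\sqrt D)/\nu$ for $r+s\sqrt D$ and shrinking $W$ shows that Theorem~\ref{thm:main} also holds with $q_D$ multiplied by the norm of $\nu$. This allows a comparison with \cite[Table~1]{CFM}.

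\begin{prop}
In Theorem~\ref{thm:main} one may take
\[
q_5=-6(10g+3)(15g+2),\qquad q_8=4g+4h-7,
\]
and $q_D=1$ whenever $D\equiv1\pmod8$. In particular, the tabulated polynomials may be used for $D=5,8,17,33$.
\end{prop}

\begin{proof}
For $D=5$, the invariants in \cite{EK} are
\[
(J_1,J_2,J_3,J_5)=\bigl(-\tfrac34(4g+1),\ -\tfrac34g^2,\ -\tfrac34(4h+g^3),\ -h^2\bigr).
\]
Take $\partial=\partial_g$, so that $t=-\frac{15}4(4,2g,3g^2)^\tr$. With the entries \eqref{eq:T}, the determinant \eqref{eq:q} expands to
\[
-6(10g+3)(15g+2)\,\Bigl(\tfrac{225}{16}\,h\,(8h-9g^2)\Bigr)^2 .
\]

For $D=8$, write $b=2g+1$. The invariants in \cite{EK}, where the coordinates are called $r$ and $s$, are
\[
(J_1,J_2,J_3,J_5)=\Bigl(\frac{8g+3h-2}2,\ -\frac{b^2+9gh}3,\ \frac{2b^3-27gh(b+2)}9,\ 2g^3h^2\Bigr).
\]
Take $\partial=g\partial_g+h\partial_h$, so that $t=\frac53(3,\,2b,\,27gh-2b^2)^\tr$. Then \eqref{eq:q} expands to
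\[
(4g+4h-7)\,\Bigl(\tfrac{75}2\,gh\,\bigl(81gh^2-16h(18g^2+3g+1)+64gb^2\bigr)\Bigr)^2 .
\]

For $D\equiv1\pmod8$ we follow the idea of \cite[Theorem~1.8]{CFM}, in the notation of Section~\ref{sec:conic}. Here $2\calO_D=\mathfrak p\bar{\mathfrak p}$. The idempotents of $\calO_D/2$ are self-adjoint for the Weil pairing, so $\Jac(C)[\mathfrak p]$ is a nondegenerate plane in $\Jac(C)[2]$.

The nonzero $2$-torsion points correspond to pairs of Weierstrass points. Two of them pair nontrivially exactly when the pairs have one point in common. So the nonzero elements of $\Jac(C)[\mathfrak p]$ are the three pairs in a triple of Weierstrass points, and this triple is determined by $(C,\iota)$.

Apply $\pi_f$ to the holomorphic forms vanishing at these three points. By \eqref{eq:galois}, we obtain a $K$-rational divisor of degree $3$ on the Mestre conic. A conic with a rational divisor of odd degree has a rational point. By \eqref{eq:diag}, $q_D$ is then a norm from $K(\sqrt D)$.
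\end{proof}

For the other ten discriminants in \eqref{eq:list}, comparing \eqref{eq:diag} with \cite[Theorem~1.5]{CFM} shows that \eqref{eq:q} and the tabulated polynomial also differ by a norm. So the two conic bundles are birational over $Y_-(D)$. This last observation depends on the computations in \cite{CFM}, and Theorem~\ref{thm:main} does not use it.

\end{document}
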